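\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[left=2.1cm,top=2.3cm,right=2.1cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Sph}{\mathbb S^{n-1}}
\newcommand{\Ca}{\mathcal C_{s,p}}
\newcommand{\En}{\mathcal E}
\newcommand{\Ha}{\mathcal H}
\newcommand{\Om}{\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}

\title[Exceptional sets at infinity]{Exceptional sets for limits at infinity of fractional Sobolev functions}
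\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We characterize the exceptional sets for limits at infinity in homogeneous fractional Sobolev spaces, for all admissible exponents and every rate of convergence. We do the same for Haj\l asz--Sobolev functions on metric measure spaces, without doubling, under a volume growth condition that is also necessary.
\end{abstract}

\maketitle

\section{Introduction}

This paper is about the set that must be discarded before a function of finite fractional Sobolev energy has a limit at infinity. For first order spaces the subject goes back to Uspenski\u{\i}, Timan, Fefferman and Portnov; see \cite{Fe} and the references in \cite{AKM}. If $1\le p<n$, a good representative of a function with gradient in $L^p(\R^n)$ tends to one and the same constant along almost every ray and almost every vertical line. For Riesz potentials of $L^p$ functions with $p>1$, capacitary refinements and orders of decay were found by Mizuta \cite{Mi} and by Kurokawa and Mizuta \cite{KM}.

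Let $n\ge2$, $0<s<1$ and $0<p,q<\infty$. The space $\dot W^{s,p}_q(\R^n)$ consists of the measurable functions with
\[
[u]_{W^{s,p}_q}^p=\int_{\R^n}\Big(\int_{\R^n}\frac{|u(x)-u(y)|^q}{|x-y|^{n+sq}}\,dy\Big)^{p/q}dx<\infty,
\]
and $W^{s,p}_q=\dot W^{s,p}_q\cap L^p$. The precise representative $u^*(x)$ is the upper limit of the medians of $u$ over cubes that contain $x$ and shrink to it. Write $B_R=B(0,R)$. Agarwal, Koskela and Mohanta \cite[Theorem~1.1]{AKM} proved that, when $sp<n$, $u^*$ has a finite limit at infinity outside a set $E$ such that
\begin{equation}\label{old}
\lim_{R\to\infty}\Ha^\lambda_\infty(E\setminus B_R)=0\qquad\text{for all }\lambda>n-sp.
\end{equation}
They also proved that the space consists of constants if $q\ge np/(n-sp)$. A first order result with Hausdorff contents is due to Kline, Koskela and Nguyen \cite{KKN}. Agarwal and V\"ah\"akangas \cite{AV} then replaced the contents by a relative Haj\l asz capacity. Their theorem applies to the larger Haj\l asz space $\dot M^{s,p}(X)$, where $X$ is uniformly perfect and carries a doubling measure with reverse doubling exponent greater than $sp$.

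These results bound the exceptional set from above. Our purpose is to decide which sets actually occur, to do so for every rate of convergence, and to find all the metric measure spaces on which the limit exists. Put
\[
\Ca(E)=\begin{cases}
\Ha^{n-sp}_\infty(E),&0<p\le1,\\
\inf\{\|f\|_p^p: f\ge0,\ |\cdot|^{s-n}*f\ge1\text{ on }E\},&1<p<\infty.
\end{cases}
\]
For $p>1$ this is the Riesz capacity. Statements about limits at infinity along a bounded set are regarded as vacuously true.

\begin{theorem}\label{main}
Let $0<s<1$, $0<p,q<\infty$ and $sp<n$.
\begin{itemize}
\item[(i)] For every $u\in\dot W^{s,p}_q(\R^n)$ there are $K_u\in\R$ and a set $E$ with $\Ca(E)<\infty$ such that
\[
\lim_{x\to\infty,\ x\notin E}u^*(x)=K_u.
\]
Moreover, $\Ca(E)<\infty$ implies that $\Ca(E\setminus B_R)\to0$ as $R\to\infty$.
\item[(ii)] Conversely, if $q<np/(n-sp)$ and $\Ca(E)<\infty$, then there is $v\in W^{s,p}_q(\R^n)$ such that
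\[
\lim_{x\to\infty,\ x\in E}v^*(x)=\infty.
\]
If $E$ is closed, $v$ can be chosen continuous.
\end{itemize}
\end{theorem}

Every exceptional set for the function in (ii) contains $E\setminus B_R$ for some $R$. Thus the theorem identifies the exceptional sets whenever the space is nontrivial. They do not depend on $q$, they are the same for $\dot W^{s,p}_q$ and $W^{s,p}_q$, and they form a strictly smaller class than the one given by \eqref{old}; see Remark~\ref{strict}.

A faster rate of convergence requires a larger exceptional set. The exact relation is expressed by the Choquet integral
\[
\int_E\omega^p\,d\Ca=\int_0^\infty\Ca(\{x\in E:\omega(x)>t\})\,pt^{p-1}\,dt .
\]

\begin{theorem}\label{rates}
Let $0<s<1$, $0<p<n/s$ and $0<q<np/(n-sp)$, and let $\omega:\R^n\to(0,\infty)$ be any function. For every $u\in\dot W^{s,p}_q(\R^n)$ there is a set $E$ such that
\[
\int_E\omega^p\,d\Ca<\infty\qquad\text{and}\qquad\lim_{x\to\infty,\ x\notin E}\frac{u^*(x)-K_u}{\omega(x)}=0 .
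\]
Conversely, if $\int_E\omega^p\,d\Ca<\infty$, there is $v\in\dot W^{s,p}_q(\R^n)$ with $K_v=0$ such that $v^*(x)/\omega(x)\to\infty$ as $x\to\infty$ in $E$.
\end{theorem}

In the next four statements $s,p,q$ are as in Theorem~\ref{rates}. The first tells which Hausdorff contents may be used in \eqref{old}. A \emph{gauge} is a continuous nondecreasing function $h$ on $[0,\infty)$ that vanishes exactly at $0$ and for which $h(r)/r^n$ is nonincreasing. We write $\Ha^h_\infty(E)=\inf\{\sum_jh(\diam A_j):E\subset\bigcup_jA_j\}$.

\begin{corollary}\label{gauge}
For a gauge $h$ the following are equivalent.
\begin{itemize}
\item[(a)] For each $u\in\dot W^{s,p}_q(\R^n)$, $u^*$ has a finite limit at infinity outside a set $E$ with $\Ha^h_\infty(E\setminus B_R)\to0$.
\item[(b)] $\displaystyle\int_0^1\Big(\frac{h(r)}{r^{n-sp}}\Big)^{\frac1{p-1}}\frac{dr}r<\infty$ if $p>1$, and $\displaystyle\sup_{0<r<1}\frac{h(r)}{r^{n-sp}}<\infty$ if $p\le1$.
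\end{itemize}
In particular, the endpoint $\lambda=n-sp$ can be allowed in \eqref{old} if and only if $p\le1$.
\end{corollary}

\begin{corollary}\label{radial}
If $u\in\dot W^{s,p}_q(\R^n)$, then
\[
\lim_{t\to\infty}t^{\frac np-s}\big(u^*(t\xi)-K_u\big)=0
\]
for all $\xi\in\Sph$ outside a set $Z$ with $\Ca(Z)=0$. Conversely, if $Z\subset\Sph$ and $\Ca(Z)=0$, some bounded continuous function in $W^{s,p}_q(\R^n)$ has no limit along any of the rays $\{t\xi:t>0\}$, $\xi\in Z$.
\end{corollary}

\begin{corollary}\label{vertical}
Let $L\subset\R^n$ be a subspace of dimension $n-k$, where $1\le k<n$. If $u\in\dot W^{s,p}_q(\R^n)$, then $u^*$ tends to $K_u$ at infinity along $z+L^\perp$ for all $z\in L$ outside a set $Z$ with $\Ca(Z)=0$. Conversely, if $Z\subset L$ and $\Ca(Z)=0$, some bounded continuous function in $W^{s,p}_q(\R^n)$ has no limit along any of the planes $z+L^\perp$, $z\in Z$. If $sp\le k$, one may take $Z=L$.
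\end{corollary}

The following statement includes the case $sp=1$, $q<1$, which was left open in \cite{AKM}.

\begin{proposition}\label{curves}
If $sp\le1$, some bounded continuous function in $W^{s,p}_q(\R^n)$ has no limit along any curve tending to infinity.
\end{proposition}

We derive Theorems~\ref{main} and \ref{rates} from a result on metric spaces. Let $(X,d)$ be an unbounded metric space and let $\mu$ be a Borel measure for which $V(x,r)=\mu(B(x,r))$ is positive and finite for all open balls. Nothing else is assumed. Fix $o\in X$, write $|x|=d(x,o)$ and $B_R=B(o,R)$, and consider the condition
\begin{equation}\label{H}
\sum_{k=0}^\infty\Big(\frac{2^{ksp}}{V(o,2^k)}\Big)^{\frac1{p-1}}<\infty\quad\text{if }p>1,\qquad
\sup_{k\ge0}\frac{2^{ksp}}{V(o,2^k)}<\infty\quad\text{if }p\le1.\tag{H}
\end{equation}
The function spaces on $X$ and the capacity $\Gamma$ are defined in Section~\ref{prelim}. By Lemma~\ref{identify}, $\Gamma$ is comparable to a covering content if $p\le1$, and to a Riesz capacity if $p>1$ and $\mu$ is doubling.

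\begin{theorem}\label{metric}
Let $0<s\le1$ and $0<p<\infty$.
\begin{itemize}
\item[(i)] Assume \eqref{H}. Then $\Gamma(X)=\infty$, and every $u\in\dot M^{s,p}(X)$ has a quasicontinuous representative $\tilde u$, unique up to a set of capacity zero. There is $K_u\in\R$ such that, for every $\omega:X\to(0,\infty)$, some set $E$ satisfies
\[
\int_E\omega^p\,d\Gamma<\infty\qquad\text{and}\qquad\lim_{|x|\to\infty,\ x\notin E}\frac{\tilde u(x)-K_u}{\omega(x)}=0.
\]
\item[(ii)] Assume \eqref{H}. If $\int_E\omega^p\,d\Gamma<\infty$, there is a quasicontinuous and lower semicontinuous $v\in\dot M^{s,p}(X)$ with $K_v=0$ such that $v(x)/\omega(x)\to\infty$ as $|x|\to\infty$ in $E$.
\item[(iii)] If \eqref{H} fails, there is a continuous $v\in\dot M^{s,p}(X)$ such that $v(x)\to\infty$ as $|x|\to\infty$.
\item[(iv)] Suppose that $s<1$ and that $\mu$ is doubling with exponent $\nu$. Then (i) applies to $\dot W^{s,p}_q(X)$ for all $0<q<\infty$, and the functions in (ii) and (iii) belong to $\dot W^{s,p}_q(X)$ whenever $s>\nu/p-\nu/q$.
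\end{itemize}
\end{theorem}

So the three structural hypotheses of \cite{AV} can be replaced by \eqref{H}, and \eqref{H} cannot be weakened. For instance, it holds in hyperbolic space for all $s$ and $p$. On $\R^n$ with the weight $\log^\gamma(e+|x|)$ and $sp=n$, it holds exactly when $\gamma>p-1$. The restriction on $q$ in (iv) is sharp in $\R^n$. The quantities in \eqref{H} also occur in Agarwal's recent estimates \cite{Ag} for fractional capacities of annuli in doubling and reverse doubling spaces.

The proofs use one class of functions, the sums $\sum_i2^i\dist(\cdot,X\setminus\Om_i)^s$. We show that $|u-K_u|$ is dominated by such a sum for every $u$ in the largest space $\dot M^{s,p}$, and that the sums belong to all the admissible spaces $\dot W^{s,p}_q$, however small $q$ is.

Several ingredients have classical models. Chaining through level sets of the gradient comes from Haj\l asz's proof of the Sobolev embedding \cite{Ha}. Lemma~\ref{choquet} is a capacitary strong type inequality, proved by a variant of Maz'ya's truncation; see \cite[Chapter~7]{AH}. Lemma~\ref{marc} rests on a Marcinkiewicz integral estimate; compare \cite{FS}. In $\R^n$, the independence of Triebel--Lizorkin capacities of $q$ and their relation to Hausdorff content for $p\le1$ are known; see \cite[Section~4.4]{AH}, Netrusov \cite{Ne} and, for $p=q=1$, \cite{PS}. Comparisons with Riesz capacities in metric spaces appear in \cite{CILV,LMV}, and quasicontinuity of the median representative for doubling measures appears in \cite{HKT}. We prove the versions we need, so the maximal theorem is the only substantial result used without proof.

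Section~\ref{prelim} develops the capacity. The functions required for the converse statements are built in Section~\ref{counter}, and the three theorems are proved in Section~\ref{proofs}. Sections~\ref{contents} and \ref{lines} contain the proofs of the corollaries.

\section{Preliminaries}\label{prelim}

Throughout, $X$ is as in the introduction, $0<s\le1$ and $0<p<\infty$. Every disjoint family of balls in $X$ is countable, and so $X$ is separable. The letter $C$ denotes constants that may change from line to line, and $a\approx b$ means $C^{-1}a\le b\le Ca$. Set $p'=p/(p-1)$ if $p>1$ and $p'=\infty$ if $p\le1$. For nonnegative sequences we have $\sum b_kc_k\le\|b\|_{p'}\|c\|_p$, and
\begin{equation}\label{dual}
b\notin\ell^{p'}\quad\Longrightarrow\quad\sum b_kc_k=\infty\ \text{ for some nonnegative }c\in\ell^p.
\end{equation}
Condition \eqref{H} says that the sequence $b_k=2^{ks}V(o,2^k)^{-1/p}$, $k\ge0$, lies in $\ell^{p'}$. It forces $\mu(X)=\infty$, and it holds in $\R^n$ when $sp<n$.

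A measurable $g\ge0$ is an \emph{$s$-gradient} of an almost everywhere finite measurable function $u$ if
\begin{equation}\label{grad}
|u(x)-u(y)|\le d(x,y)^s\big(g(x)+g(y)\big)
\end{equation}
for all $x,y$ outside a null set. The space $\dot M^{s,p}(X)$ consists of the functions with an $s$-gradient in $L^p(X)$.

The measure is \emph{doubling with exponent $\nu$} if $V(x,\lambda r)\le C\lambda^\nu V(x,r)$ for all $x$, $r>0$ and $\lambda\ge1$. In that case the uncentred maximal operator $M$ over open balls is bounded on $L^r$ for $1<r\le\infty$; see \cite[Chapter~2]{He}. We set
\[
D_qu(x)=\Big(\int_{X\setminus\{x\}}\frac{|u(x)-u(y)|^q}{d(x,y)^{sq}V(x,d(x,y))}\,d\mu(y)\Big)^{1/q}
\]
and let $\dot W^{s,p}_q(X)=\{u:D_qu\in L^p\}$. For doubling measures, as observed in \cite{AV},
\begin{equation}\label{embed}
\dot W^{s,p}_q(X)\subset\dot M^{s,p}(X).
\end{equation}
Indeed, average $|u(x)-u(y)|^q\le2^q(|u(x)-u(z)|^q+|u(y)-u(z)|^q)$ over $z\in B(x,r)$, where $r=d(x,y)$. Since $V(x,d(x,z))$ and $V(y,d(y,z))$ are at most $V(x,3r)\le CV(x,r)$, we find that $CD_qu$ is an $s$-gradient of $u$.

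\begin{definition}
For a sequence $\Om=(\Om_i)_{i\in\Z}$ of open subsets of $X$, let $\delta_i(x)=\dist(x,X\setminus\Om_i)$. The \emph{potential} and the \emph{energy} of $\Om$ are
\[
P_\Om=\sum_{i\in\Z}2^i\delta_i^s,\qquad\En(\Om)=\sum_{i\in\Z}2^{ip}\mu(\Om_i).
\]
For an arbitrary $f:X\to[0,\infty]$ put $\Gamma(f)=\inf\{\En(\Om):P_\Om\ge f\text{ on }X\}$. The \emph{capacity} of a set is $\Gamma(E)=\Gamma(\chi_E)$. A function is \emph{quasicontinuous} if for every $\eps>0$ its restriction to the complement of some set of capacity less than $\eps$ is finite and continuous.
\end{definition}

Replacing $\Om_i$ by $\bigcup_{j\ge i}\Om_j$ increases the potential and multiplies the energy by at most $(1-2^{-p})^{-1}$. We may therefore work with decreasing sequences. Clearly $\Gamma$ is monotone. Shifting the index and taking termwise unions, we get
\begin{equation}\label{basic}
\Gamma(2^mf)=2^{mp}\Gamma(f)\quad(m\in\Z),\qquad\Gamma\big(\sup_mf_m\big)\le\sum_m\Gamma(f_m).
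\end{equation}
Hence $\Gamma(\{f\ge t\})\le(2/t)^p\Gamma(f)$, and $\Gamma(\{f=\infty\})=0$ if $\Gamma(f)<\infty$. Also, $\Gamma(Z)=0$ implies $\Gamma(\infty\cdot\chi_Z)=0$, so altering $f$ on such a set does not change $\Gamma(f)$.

\emph{For the rest of this section we assume \eqref{H}.} Given $\Om$, write
\[
P=P_\Om,\qquad S_j=\sum_{i\le j}2^i\delta_i^s,\qquad T_j=\sum_{i>j}2^i\delta_i^s,\qquad g_\Om=\sum_i2^i\chi_{\Om_i}.
\]
Since $g_\Om\le2\sup_i2^i\chi_{\Om_i}$, we have $\|g_\Om\|_p^p\le2^p\En(\Om)$.

\begin{lemma}\label{pot}
Let $\Om$ be decreasing and of finite energy.
\begin{itemize}
\item[(a)] Each $S_j$ is finite, $|S_j(x)-S_j(y)|\le2^{j+1}d(x,y)^s$, and $S_j\le3S_{j-1}$.
\item[(b)] For each $\eps>0$, $T_j\to0$ uniformly as $j\to\infty$ outside a set of capacity less than $\eps$.
\item[(c)] $P$ is lower semicontinuous, quasicontinuous and finite almost everywhere, and $g_\Om$ is an $s$-gradient of $P$.
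\item[(d)] $\inf_XP=0$. Consequently $\Gamma(X)=\infty$.
\end{itemize}
\end{lemma}

\begin{proof}
Since $\mu(X)=\infty$, each $\delta_i$ is finite, and
\begin{equation}\label{layer}
|\delta_i(x)^s-\delta_i(y)^s|\le d(x,y)^s\max\{\chi_{\Om_i}(x),\chi_{\Om_i}(y)\}.
\end{equation}

(a) By \eqref{layer} and $\delta_j\le\delta_{j-1}$, it is enough to show that $S_0(o)<\infty$. The terms with $\delta_i(o)<1$ add up to at most $2$. For $k\ge0$ let $I_k=\{i\le0:2^k\le\delta_i(o)<2^{k+1}\}$. If $I_k\ne\emptyset$, let $i_k=\max I_k$. Then $B(o,2^k)\subset\Om_{i_k}$, so
\[
\sum_{i\in I_k}2^i\delta_i(o)^s\le4\cdot2^{i_k}2^{ks}\le4b_k\big(2^{i_kp}\mu(\Om_{i_k})\big)^{1/p}.
\]
The $i_k$ are distinct. Hence $S_0(o)\le2+4\|b\|_{p'}\En(\Om)^{1/p}$.

(b) We have $\Gamma(T_j)\le\sum_{i>j}2^{ip}\mu(\Om_i)\to0$. For $m\ge1$ choose $j_m$ with $\Gamma(\{T_{j_m}\ge1/m\})<2^{-m}\eps$, and discard the union of these sets.

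(c) The first two claims follow from (a) and (b). Outside $\Om_j$ we have $P=S_j<\infty$, and $\mu(\Om_j)\to0$ as $j\to\infty$. The last claim follows from \eqref{layer}.

(d) Choose $x_j\notin\Om_j$ with $|x_j|\le\delta_j(o)+1$. Then $P(x_j)=S_j(x_j)\le S_j(o)+2^{j+1}(\delta_j(o)^s+1)$, which tends to $0$ as $j\to-\infty$.
\end{proof}

\begin{lemma}\label{tail}
If $\Gamma(f)<\infty$, then $\Gamma(f\chi_{X\setminus B_R})\to0$ as $R\to\infty$. Moreover, there is $\psi:X\to[1,\infty)$ such that $\psi(x)\to\infty$ as $|x|\to\infty$ and $\Gamma(\psi f)<\infty$.
\end{lemma}

\begin{proof}
Take $\Om$ of finite energy with $P_\Om\ge f$, and let $\Om^R_i=\{y\in\Om_i:2|y|>R-\delta_i(o)\}$. By dominated convergence $\En(\Om^R)\to0$. If $|x|\ge R$ and $2|y|\le R-\delta_i(o)$, then $2d(x,y)\ge|x|+\delta_i(o)\ge\delta_i(x)$. Thus $P_{\Om^R}\ge f/2$ outside $B_R$, which proves the first claim. Now choose $0=R_0<R_1<\cdots$ tending to infinity with $\Gamma(f\chi_{X\setminus B_{R_m}})\le2^{-m(p+1)}$ for $m\ge1$. By \eqref{basic}, $\psi=\sup_{m\ge0}2^m\chi_{\{|x|\ge R_m\}}$ has the required properties.
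\end{proof}

\begin{lemma}\label{choquet}
For every $f:X\to[0,\infty]$ we have $\Gamma(f)\approx\int_Xf^p\,d\Gamma$.
\end{lemma}

\begin{proof}
The integral is comparable to $\sum_k2^{kp}\Gamma(\{f>2^k\})$. Since $f\le\sup_k2^{k+1}\chi_{\{f>2^k\}}$, the upper bound for $\Gamma(f)$ follows from \eqref{basic}.

For the lower bound let $\Om$ be decreasing and of finite energy with $P\ge f$. Put
\[
\Om_i^k=\Om_i\cap\{2^{k-2}<S_i<2^{k+2}\},
\]
so that $\sum_k\En(\Om^k)\le4\En(\Om)$. Suppose that $P(x)>2^k$. Let $i_0$ and $i_1$ be the first indices at which $S_i(x)$ exceeds $2^{k-1}$ and $2^k$, respectively. By Lemma~\ref{pot}(a),
\[
2^{k-1}<S_i(x)\le3\cdot2^k\quad(i_0\le i\le i_1),\qquad\sum_{i=i_0}^{i_1}2^i\delta_i(x)^s>2^{k-1}.
\]
Let $i_0\le i\le i_1$ and $y\notin\Om_i^k$. Either $d(x,y)\ge\delta_i(x)$, or $|S_i(x)-S_i(y)|\ge2^{k-2}$ and hence $2^id(x,y)^s\ge2^{k-3}$. In both cases $2^id(x,y)^s\ge2^i\delta_i(x)^s/24$. Summing over $i$ gives $P_{\Om^k}(x)\ge2^{k-6}$. Therefore $2^{(k-6)p}\Gamma(\{f>2^k\})\le\En(\Om^k)$, and we sum over $k$.
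\end{proof}

We next express the capacity in familiar terms. Let
\[
I_sf(x)=\int_0^\infty\frac{r^{s-1}}{V(x,r)}\int_{B(x,r)}f\,d\mu\,dr .
\]
In $\R^n$ this is a constant multiple of $|\cdot|^{s-n}*f$, by Fubini's theorem.

\begin{lemma}\label{identify}
Let $E\subset X$.
\begin{itemize}
\item[(a)] If $p\le1$, then
\[
\Gamma(E)\approx\mathcal N(E):=\inf\Big\{\sum_jr_j^{-sp}\mu(\{\dist(\cdot,E_j)<r_j\}):E\subset\bigcup_jE_j,\ r_j>0\Big\}.
\]
If $\mu$ is also doubling, then $\Gamma(E)\approx\inf\{\sum_jr_j^{-sp}V(x_j,r_j):E\subset\bigcup_jB(x_j,r_j)\}$.
\item[(b)] If $p>1$ and $\mu$ is doubling, then $\Gamma(E)\approx\inf\{\|f\|_p^p:f\ge0,\ I_sf\ge1\text{ on }E\}$.
\end{itemize}
In particular, $\Gamma\approx\Ca$ in $\R^n$.
\end{lemma}

\begin{proof}
(a) Choose $i$ with $1\le2^ir_j^s<2$. The sequence whose only nonempty term is $\Om_i=\{\dist(\cdot,E_j)<r_j\}$ has potential at least $1$ on $E_j$. By \eqref{basic}, $\Gamma(E)\le2^p\mathcal N(E)$.

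Conversely, let $\Om$ be decreasing and of finite energy with $P\ge1$ on $E$. For each $t\in(0,1)$ the sets
\[
E_{i,k}=\{S_{i-1}\le t<S_i\}\cap\{2^k\le\delta_i<2^{k+1}\},\qquad i,k\in\Z,
\]
cover $E$. If $\dist(y,E_{i,k})<2^{k-1}$, then $y\in A_{i,k}:=\{2^{k-1}<\delta_i<2^{k+2}\}$ and
\[
|S_i(y)-t|\le2^{i+1}2^{(k-1)s}+2^i2^{(k+1)s}\le4\cdot2^{i+ks}.
\]
Hence
\[
\mathcal N(E)\le\sum_{i,k}2^{-(k-1)sp}\mu\big(\{y\in A_{i,k}:|S_i(y)-t|\le4\cdot2^{i+ks}\}\big).
\]
Integrate over $t\in(0,1)$. Since $p\le1$, we have $\min\{1,8\cdot2^{i+ks}\}\le8\cdot2^{(i+ks)p}$, and so
\[
\mathcal N(E)\le16\sum_{i,k}2^{ip}\mu(A_{i,k})\le48\,\En(\Om).
\]
The version for doubling measures follows from two observations. The $r$-neighbourhood of $B(x,r)$ lies in $B(x,2r)$. If $\{z_m\}$ is a maximal $r_j$-separated subset of $E_j$, then the balls $B(z_m,r_j)$ cover $E_j$, while the balls $B(z_m,r_j/2)$ are disjoint and lie in the $r_j$-neighbourhood of $E_j$.

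(b) We have $I_s\chi_{\Om_i}\ge\delta_i^s/s$, so $I_sg_\Om\ge P_\Om$. This gives the lower bound for $\Gamma(E)$. Conversely, given $0\le f\in L^p$, let $\Om_i=\{Mf>2^i\}$. Then $\En(\Om)\le C\|f\|_p^p$. Let $a$ be the mean of $f$ over $B(x,r)$. If $2^i<a$, then $B(x,r)\subset\Om_i$ and so $r\le\delta_i(x)$. Thus
\[
a\le\sum_{2^i<a}2^i\le\sum_{i:\,r\le\delta_i(x)}2^i.
\]
Integrating against $r^{s-1}dr$ gives $I_sf\le P_\Om/s$.
\end{proof}

\subsection*{Dyadic cubes}
In $\R^n$ the set function $\Ca$ is translation invariant and satisfies $\Ca(\lambda E)=\lambda^{n-sp}\Ca(E)$. Below, $Q$ runs over the half-open dyadic cubes and $\ell(Q)$ is the edge length.

\begin{lemma}\label{dyadic}
Let $sp<n$ and $E\subset\R^n$.
\begin{itemize}
\item[(a)] $\Ca(E)\approx\inf\{\sum_Qa_Q^p\ell(Q)^{n-sp}:a_Q\ge0,\ \sum_Qa_Q\chi_Q\ge\chi_E\}$.
\item[(b)] If $\pi:E\to\R^n$ is $\Lambda$-Lipschitz, then $\Ca(\pi(E))\le C\Lambda^{n-sp}\Ca(E)$.
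\item[(c)] Suppose that $E$ meets at most $N_k$ dyadic cubes of edge $2^{-k}$ for each $k\ge0$. If the sequence $\beta_k=(2^{k(n-sp)}/N_k)^{1/p}$ is not in $\ell^{p'}$, then $\Ca(E)=0$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Given $\Om$ of finite energy, let $\mathcal W_i$ be the family of maximal dyadic cubes contained in $\Om_i$. They partition $\Om_i$, and $\delta_i\le2\sqrt n\,\ell(Q)$ on $Q\in\mathcal W_i$. The numbers $a_Q=(2\sqrt n\,\ell(Q))^s\sum_{i:\,Q\in\mathcal W_i}2^i$ satisfy $\sum a_Q\chi_Q\ge P_\Om$ and $\sum a_Q^p\ell(Q)^{n-sp}\le C\En(\Om)$.

Conversely, given $(a_Q)$, let $\Om_i$ be the union of the interiors of the cubes $3Q$ with $a_Q\ell(Q)^{-s}>2^i$. Then $\En(\Om)\le C\sum a_Q^p\ell(Q)^{n-sp}$, and
\[
\sum_{Q\ni x}a_Q\le\sum_{Q\ni x}\ell(Q)^s\sum_{2^i<a_Q\ell(Q)^{-s}}2^i\le\sum_i2^i\sum_{Q\ni x,\ \ell(Q)\le\delta_i(x)}\ell(Q)^s\le CP_\Om(x).
\]

(b) By scaling we may take $\Lambda=1$. If $(a_Q)$ is admissible for $E$ in (a), then
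\[
a'_{Q'}=\sup\{a_Q:\ell(Q)=\ell(Q'),\ \pi(E\cap Q)\cap Q'\ne\emptyset\},\qquad\sup\emptyset=0,
\]
is admissible for $\pi(E)$. Each $Q$ occurs for at most $C(n)$ cubes $Q'$.

(c) By \eqref{dual} take a nonnegative $c\in\ell^p$ with $\sum c_k\beta_k=\infty$. Give weight $\eps c_k\beta_k$ to each cube of edge $2^{-k}$ that meets $E$. These weights are admissible for every $\eps>0$, and the sum in (a) is at most $\eps^p\sum c_k^p$.
\end{proof}

\section{Counterexamples}\label{counter}

The first two lemmas place the potentials in $\dot W^{s,p}_q$. They do not use \eqref{H}.

\begin{lemma}\label{marc}
Let $\mu$ be doubling with exponent $\nu$. Let $0<s<1$ and $0<q,t<\infty$ satisfy $s>\nu/t-\nu/q$. If $\delta:X\to[0,\infty)$ is $1$-Lipschitz and $U=\{\delta>0\}$, then
\[
\int_XD_q(\delta^s)^t\,d\mu\le C\mu(U).
\]
\end{lemma}

\begin{proof}
Write $d=d(x,y)$. Summation over dyadic annuli gives, for $a,\rho>0$ and $\varphi\ge0$,
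\begin{equation}\label{annuli}
\int_{0<d\le\rho}\frac{d^a}{V(x,d)}\,d\mu(y)\le C\rho^a,\qquad
\int_{d\ge\rho}\frac{\varphi(y)}{d^aV(x,d)}\,d\mu(y)\le C\rho^{-a}M\varphi(x).
\end{equation}
If $0<d\le\delta(x)/2$, then $|\delta(x)^s-\delta(y)^s|\le C\delta(x)^{s-1}d$. If $d>\delta(x)/2$, then $\delta(y)<3d$, and we use $|\delta(x)^s-\delta(y)^s|^q\le\delta(x)^{sq}+\delta(y)^{sq}$. Apply the first estimate in \eqref{annuli} with $a=(1-s)q$ and the second with $a=sq$ and $\varphi=1$. This gives
\[
D_q(\delta^s)^q\le C\chi_U+J,\qquad J(x)=\int_{\{y\in U:\ \delta(y)<3d\}}\frac{\delta(y)^{sq}}{d^{sq}V(x,d)}\,d\mu(y).
\]
It remains to prove that $\int J^r\,d\mu\le C\mu(U)$ for $r=t/q$.

Suppose that $r\ge1$. Since $V(x,d)\approx V(y,d)$, Fubini's theorem and \eqref{annuli} yield
\[
\int_XJ\varphi\,d\mu\le C\int_UM\varphi\,d\mu\le C\mu(U)^{1/r}\|\varphi\|_{r'}
\]
for all $\varphi\ge0$. The claim follows by duality.

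Suppose that $r<1$. Choose a maximal disjoint family of balls $B(y_m,\rho_m/10)$ with $\rho_m=\delta(y_m)>0$. They lie in $U$, so $\sum_mV(y_m,\rho_m)\le C\mu(U)$. For each $y\in U$ there is $m$ with $10d(y,y_m)<\delta(y)+\rho_m\le2\rho_m+d(y,y_m)$. Hence the balls $B(y_m,\rho_m/2)$ cover $U$. Put $R_m(x)=\rho_m+d(x,y_m)$. If $y\in B(y_m,\rho_m/2)$ and $\delta(y)<3d$, then $\delta(y)\approx\rho_m$ and $d>\rho_m/6$. It follows that $R_m(x)\le10d$ and $V(y_m,R_m(x))\le CV(x,d)$. Therefore
\[
J(x)^r\le C\sum_m\Big(\frac{\rho_m}{R_m(x)}\Big)^{sqr}\Big(\frac{V(y_m,\rho_m)}{V(y_m,R_m(x))}\Big)^r .
\]
Integrating the $m$th term over the sets $\{2^l\rho_m\le R_m<2^{l+1}\rho_m\}$, $l\ge0$, we obtain
\[
\int_XJ^r\,d\mu\le C\sum_mV(y_m,\rho_m)\sum_{l\ge0}2^{-l(sqr-\nu(1-r))}.
\]
The last series converges because $sqr-\nu(1-r)=t(s-\nu/t+\nu/q)>0$.
\end{proof}

\begin{lemma}\label{sum}
Let $\mu$ be doubling with exponent $\nu$, let $0<s<1$ and $0<q<\infty$, and suppose that $s>\nu/p-\nu/q$. Let $\delta_i:X\to[0,\infty)$, $i\in\Z$, be $1$-Lipschitz. If $v$ is measurable, finite almost everywhere, and
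\[
|v(x)-v(y)|\le\sum_i2^i|\delta_i(x)^s-\delta_i(y)^s|
\]
for $x,y$ outside a null set, then $\|D_qv\|_p^p\le C\sum_i2^{ip}\mu(\{\delta_i>0\})$.
\end{lemma}

\begin{proof}
Let $h_i=D_q(\delta_i^s)$ and $\tau=\min\{1,q\}$. Then $(D_qv)^\tau\le\sum_i(2^ih_i)^\tau$ almost everywhere. Choose $0<t_1<p<t_2$ with $s>\nu/t_1-\nu/q$, and then $\eps>0$ so small that
\[
\theta:=\min\{p-(1+\eps)t_1,\ (1-\eps)t_2-p\}>0.
\]
Let $A^\tau=\sum_{l\in\Z}2^{-\eps\tau|l|}$. Up to a null set,
\[
\{D_qv>A2^k\}\subset\bigcup_i\{h_i>2^{k-i-\eps|k-i|}\}.
\]
We apply Chebyshev's inequality and Lemma~\ref{marc}, with $t=t_2$ for $i\le k$ and $t=t_1$ for $i>k$, and get
\[
2^{kp}\mu(\{D_qv>A2^k\})\le C\sum_i2^{-\theta|k-i|}\,2^{ip}\mu(\{\delta_i>0\}).
\]
Summation over $k\in\Z$ finishes the proof.
\end{proof}

\begin{lemma}\label{blow}
Assume \eqref{H}, and let $\omega:X\to(0,\infty)$ and $\int_E\omega^p\,d\Gamma<\infty$. There is a decreasing $\Om$ of finite energy such that $P_\Om(x)/\omega(x)\to\infty$ as $|x|\to\infty$ in $E$.
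\end{lemma}

\begin{proof}
By Lemma~\ref{choquet}, $\Gamma(\omega\chi_E)<\infty$. Lemma~\ref{tail} gives $\psi\to\infty$ with $\Gamma(\psi\omega\chi_E)<\infty$. Choose $\Om$ with $P_\Om\ge\psi\omega\chi_E$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{main}(ii)}]
By Lemma~\ref{identify} we may take $\Om$ from Lemma~\ref{blow} with $\omega=1$. Since $\Om_i$ contains $B(x,\delta_i(x))$, there is $\rho$ such that $\delta_i\le\rho2^{-ip/n}$ for all $i$. As $sp<n$, $S_0$ is bounded. Thus $v=T_0$ tends to infinity along $E$. It lies in $L^p$ because $T_0\le\rho^sg_\Om$. It lies in $\dot W^{s,p}_q$ by Lemma~\ref{sum} with $\nu=n$, because $q<np/(n-sp)$ means $s>n/p-n/q$. Finally $v^*\ge v$ by lower semicontinuity.

Now let $E$ be closed. The sets $E_m=E\cap\{m\le|x|\le m+1\}$, $m\ge1$, are compact. Choose real numbers $t_m\to\infty$ with $T_0>t_m$ on $E_m$. By compactness there are integers $0=j_0<j_1<\cdots$ such that $\sum_{i=1}^{j_m}2^i\delta_i^s>t_m$ on $E_m$. Define
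\[
\tilde\delta_i(x)=\min\{\delta_i(x),(|x|-m+\rho)_+\}\quad\text{for }j_{m-1}<i\le j_m,\qquad v=\sum_{i\ge1}2^i\tilde\delta_i^{\,s}.
\]
The sum is locally finite, so $v$ is continuous. On $E_m$ we have $\tilde\delta_i=\delta_i$ for $1\le i\le j_m$, and hence $v>t_m$. Since $0\le\tilde\delta_i\le\delta_i$, we get $v\in W^{s,p}_q$ as before.
\end{proof}

\begin{proof}[\textbf{Proof of Proposition~\ref{curves}}]
Apply Lemma~\ref{dyadic}(c) to $\Sph$ with $N_k=C2^{k(n-1)}$. The sequence $\beta_k\approx2^{k(1-sp)/p}$ is unbounded if $sp<1$. If $sp=1$, it is constant and $p'<\infty$. Hence $\Ca(\Sph)=0$, and the closed set $E=\bigcup_{j\ge1}j\Sph$ has capacity zero. Let $v$ be the continuous function given by Theorem~\ref{main}(ii). It is unbounded above on every curve tending to infinity. So $\sin v\in W^{s,p}_q$ takes both values $\pm1$ arbitrarily far along the curve.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{metric}(iii)}]
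By \eqref{dual} there is a nonnegative $c\in\ell^p$ with $\sum b_kc_k=\infty$. The numbers $\lambda_k=c_kV(o,2^k)^{-1/p}$ tend to $0$. Let $\rho_i=\max\{2^k:k\ge0,\ \lambda_k>2^i\}$, with $\max\emptyset=0$, and let $\Om_i=B_{\rho_i}$, with $B_0=\emptyset$. Then $\rho_i=0$ for large $i$, and
\begin{gather*}
\En(\Om)\le\sum_kV(o,2^k)\sum_{2^i<\lambda_k}2^{ip}\le C\sum_kc_k^p<\infty,\\
\infty=\sum_k\lambda_k2^{ks}\le\sum_k\sum_{2^i<\lambda_k}2^{i+ks}\le C\sum_i2^i\rho_i^s.
\end{gather*}
Define
\begin{equation}\label{parabolic}
v(x)=\sum_i2^i\big(\rho_i^s-(\rho_i-|x|)_+^s\big).
\end{equation}
The $i$th term vanishes at $o$ and is $s$-H\"older with constant $2^i$, so $v$ is finite and continuous. As in \eqref{layer}, $g_\Om\in L^p$ is an $s$-gradient of $v$. By monotone convergence, $v(x)\to\infty$ as $|x|\to\infty$.
\end{proof}

\section{Proofs of Theorems~\ref{main}, \ref{rates} and \ref{metric}}\label{proofs}

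\begin{lemma}\label{unique}
Assume \eqref{H}. If $w$ is quasicontinuous and $w=0$ almost everywhere, then $\Gamma(\{w\ne0\})=0$.
\end{lemma}

\begin{proof}
Given $\eps>0$, there is a decreasing $\Om$ with $\En(\Om)<\eps$ such that the restriction of $w$ to $\{P<1\}$ is continuous. Replace $\Om_i$ by the union of all open sets $U$ with $\mu(U\setminus\Om_i)=0$. By separability the energy does not change. The sequence is still decreasing, and $P$ can only increase. Now every ball centred in $X\setminus\Om_i$ meets $X\setminus\Om_i$ in a set of positive measure. Hence $\{w=0\}\setminus\Om_i$ is dense in $X\setminus\Om_i$.

Let $P(x)<1$. Since $2^i\delta_i(x)^s\to0$ as $i\to\infty$, there are $x_i\in\{w=0\}\setminus\Om_i$ with $2^id(x,x_i)^s\to0$. For large $i$,
\[
P(x_i)=S_i(x_i)\le P(x)+2^{i+1}d(x,x_i)^s<1.
\]
So $w(x)=\lim w(x_i)=0$. It follows that $\Gamma(\{w\neq0\})\le\Gamma(\{P\ge1\})<\eps$.
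\end{proof}

\begin{lemma}\label{major}
Assume \eqref{H}, and let $g\in L^p$ be an $s$-gradient of $u$. Then $u$ has a quasicontinuous representative $\tilde u$, and there is $K\in\R$ with
\[
\Gamma(|\tilde u-K|)\le C\|g\|_p^p.
\]
If $\mu$ is doubling and $\tau=\min\{1,p/2\}$, then for all $x$ outside a set of capacity zero
\begin{equation}\label{leb}
\lim_{r\to0}\frac1{V(x,r)}\int_{B(x,r)}|u-\tilde u(x)|^\tau\,d\mu=0.
\end{equation}
\end{lemma}

\begin{proof}
Set $g=\infty$ on a null set outside which $u$ is finite and \eqref{grad} holds. Let $G_i=\{g\le2^i\}$ and $\Om_i=X\setminus\overline{G_i}$. Then $\Om$ is decreasing, $\En(\Om)\le C\|g\|_p^p$ and $\delta_i=\dist(\cdot,G_i)$.

Suppose that $P(x)<\infty$. A \emph{chain} for $x$ is a sequence of points $x_i\in G_i$, $i\in\Z$, for which $e_i=2^id(x,x_i)^s$ is summable. Chains exist, and $\sum_i(e_i-2^i\delta_i(x)^s)$ can be made as small as we please. Let $(y_i)$ be a chain for a point $y$, with the corresponding numbers $e_i'$. By \eqref{grad},
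\begin{align}
|u(x_{i+1})-u(x_i)|&\le3e_i+\tfrac32e_{i+1},\label{along}\\
|u(x_i)-u(y_i)|&\le2e_i+2e_i'+2^{i+1}d(x,y)^s.\label{across}
\end{align}
By \eqref{along}, the finite limits
\[
\tilde u(x)=\lim_{i\to\infty}u(x_i),\qquad K=\lim_{i\to-\infty}u(x_i)
\]
exist. By \eqref{across}, the first does not depend on the chain, and the second depends neither on the chain nor on $x$. Put $\tilde u=K$ where $P=\infty$. If $g(x)<\infty$, then $P(x)<\infty$ and we may take $x_i=x$ for large $i$. Hence $\tilde u=u$ almost everywhere.

Summing \eqref{along} over $\Z$ gives
\[
|\tilde u-K|\le5P\quad\text{on }X,
\]
and the estimate for $\Gamma(|\tilde u-K|)$ follows. Summing \eqref{along} over $i>j$ and using \eqref{across} with $i=j+1$ gives
\[
|\tilde u(x)-\tilde u(y)|\le7T_j(x)+7T_j(y)+2^{j+2}d(x,y)^s.
\]
By Lemma~\ref{pot}(b), $\tilde u$ is quasicontinuous.

Let $\mu$ be doubling. We repeat the construction with the $s$-gradient $g+(Mg^\tau)^{1/\tau}\in L^p$. By Lemma~\ref{unique}, this changes $\tilde u$ only on a set of capacity zero. Let $P(x)<\infty$, let $(x_i)$ be a chain for $x$, and fix $\eta>0$. Given $r>0$, define $i$ by $\eta<2^ir^s\le2\eta$. Then $i\to\infty$ as $r\to0$. For small $r$ we thus have $e_i<\eta$, and so $x_i\in B(x,r)$. Consequently
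\[
\frac1{V(x,r)}\int_{B(x,r)}|u-u(x_i)|^\tau\,d\mu\le(2r)^{s\tau}\big(Mg^\tau(x_i)+g(x_i)^\tau\big)\le2(4\eta)^\tau .
\]
Since $u(x_i)\to\tilde u(x)$ and $\eta$ is arbitrary, \eqref{leb} holds at $x$. Finally, $\Gamma(\{P=\infty\})=0$.
\end{proof}

Since $\Gamma(X)=\infty$, there is only one constant $K$ with $\Gamma(|\tilde u-K|)<\infty$. We denote it by $K_u$.

\begin{proof}[\textbf{Proof of Theorem~\ref{metric}}]
(i) By Lemmas~\ref{pot}(d), \ref{unique} and \ref{major}, only the existence of $E$ remains to be shown. Let $f=|\tilde u-K_u|$, take $\psi$ from Lemma~\ref{tail}, and put $E=\{\psi f\ge\omega\}$. By Lemma~\ref{choquet},
\[
\int_E\omega^p\,d\Gamma\le C\Gamma(\omega\chi_E)\le C\Gamma(\psi f)<\infty.
\]
Outside $E$ we have $f/\omega<1/\psi$, which tends to $0$ at infinity.

(ii) Let $v=P_\Om$ with $\Om$ from Lemma~\ref{blow}, and apply Lemma~\ref{pot}(c). Since $\Gamma(v)\le\En(\Om)<\infty$, we have $K_v=0$.

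Part (iii) was proved in Section~\ref{counter}. Part (iv) follows from \eqref{embed} and from Lemma~\ref{sum}, applied to $P_\Om$ and to the function \eqref{parabolic}.
\end{proof}

\begin{proof}[\textbf{Proof of Theorems~\ref{main}(i) and \ref{rates}}]
In $\R^n$ condition \eqref{H} holds, $\nu=n$, and $\Gamma\approx\Ca$. If \eqref{leb} holds at $x$, then by Chebyshev's inequality the medians of $u$ over cubes containing $x$ tend to $\tilde u(x)$ as the cubes shrink. Hence $u^*=\tilde u$ outside a set of capacity zero, which we add to $E$. Theorem~\ref{metric} now gives Theorem~\ref{rates}; for the converse statement note that $v^*\ge v$. Taking $\omega=1$ in Theorem~\ref{metric}(i) and using Lemma~\ref{tail}, we obtain Theorem~\ref{main}(i).
\end{proof}

\section{The case of Hausdorff contents}\label{contents}

\begin{proof}[\textbf{Proof of Corollary~\ref{gauge}}]
Put $\beta_k=(2^{k(n-sp)}h(2^{-k}))^{1/p}$ for $k\ge0$. Condition (b) says that $\beta\in\ell^{p'}$.

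\smallskip
\textbf{Step 1:} (b) implies (a). By Theorem~\ref{main}(i), it suffices to prove that
\begin{equation}\label{small}
\Ha^h_\infty(F)\le C\,\Ca(F)\qquad\text{whenever $\Ca(F)$ is small enough.}
\end{equation}
Let $(a_Q)$ be admissible for $F$ in Lemma~\ref{dyadic}(a), and let $\sigma=\sum a_Q^p\ell(Q)^{n-sp}$. Since $a_Q\le\sigma^{1/p}\ell(Q)^{s-n/p}$, the cubes with $\ell(Q)>1$ contribute at most $1/4$ to $\sum a_Q\chi_Q$ when $\sigma$ is small. Set their weights to zero. If $p>1$, also set to zero the weights with $\ell(Q)=2^{-k}$ and $a_Q\le\eps\beta_k^{p'}$, where $\eps\sum_k\beta_k^{p'}=1/4$. The new weights satisfy $\sum a_Q\chi_Q\ge1/2$ on $F$ and
\begin{equation}\label{weights}
\min\{1,a_Q\}\,h(\ell(Q))\le Ca_Q^p\ell(Q)^{n-sp}.
\end{equation}
For $p>1$ this holds because a nonzero weight satisfies $\beta_k^p\le\eps^{1-p}a_Q^{p-1}$. For $p\le1$ it holds because $\beta$ is bounded and $\min\{1,a_Q\}\le a_Q^p$.

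For each $t\in(0,1/2)$, the cubes $Q$ with
\[
\sum_{Q'\supsetneq Q}a_{Q'}\le t<\sum_{Q'\supseteq Q}a_{Q'}
\]
cover $F$. A given $Q$ is selected for a set of $t$ of length at most $\min\{1,a_Q\}$, and $h(\diam Q)\le n^{n/2}h(\ell(Q))$. Integrating over $t$ and using \eqref{weights}, we get $\Ha^h_\infty(F)\le C\sigma$. This proves \eqref{small}.

\smallskip
\textbf{Step 2:} (a) implies (b). Let $N_k$ be the largest power of $2$ not exceeding $h(1)/h(2^{-k})$. Then $N_0=1$, and $N_{k+1}/N_k$ is an integer between $1$ and $2^n$. Starting from $[0,1)^n$, retain $N_{k+1}/N_k$ children of each retained dyadic cube of edge $2^{-k}$. Let $Z$ be the set of points that lie in the closure of a retained cube of every generation. Dividing mass equally among retained children gives a probability measure on $Z$. It assigns mass at most $C/N_k\le Ch(2^{-k})$ to each set of diameter at most $2^{-k}$, and hence mass at most $Ch(\diam A)$ to each set $A$. So $\Ha^h_\infty(Z)>0$.

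The set $Z$ meets at most $2^nN_k$ dyadic cubes of edge $2^{-k}$. If (b) fails, then $\Ca(Z)=0$ by Lemma~\ref{dyadic}(c). Apply Theorem~\ref{main}(ii) to $\bigcup_{m\ge1}(Z+me_1)$. If $v^*$ has a finite limit outside $E$, then $E$ contains $Z+me_1$ for all large $m$. Therefore $\Ha^h_\infty(E\setminus B_R)\ge\Ha^h_\infty(Z)>0$ for all $R$, and (a) fails.
\end{proof}

\begin{remark}\label{strict}
By \eqref{small} and Lemma~\ref{tail}, every set of finite capacity satisfies \eqref{old}; the contents with $\lambda>n$ vanish identically. The converse is false for all $s$ and $p$. Indeed, the gauge $h(r)=r^{n-sp}\log^{-p}(e^{1/s}+1/r)$ satisfies (b). The set $Z$ built from it in Step 2 has $\Ha^\lambda(Z)=0$ for all $\lambda>n-sp$, while $\Ca(Z)>0$ by \eqref{small}. So $\bigcup_m(Z+me_1)$ satisfies \eqref{old}, and its capacity is infinite by Lemma~\ref{tail}.
\end{remark}

\section{The case of radial and vertical limits}\label{lines}

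The next lemma allows us to obtain continuous examples for sets that are not closed.

\begin{lemma}\label{closed}
If $\Ca(Z)=0$, there are closed sets $F_j\subset\R^n$, $j\ge1$, such that $\Ca(F_j)\le C2^{-jn}$ and every point of $Z$ lies in infinitely many $F_j$.
\end{lemma}

\begin{proof}
There is a decreasing $\Om$ of finite energy with $P=\infty$ on $Z$. Choose $i_1<i_2<\cdots$ with $\sum_{i>i_j}2^{ip}|\Om_i|\le2^{-j(n+p)}$. The functions $f_j=S_{i_{j+1}}-S_{i_j}$ are continuous, $\Gamma(f_j)\le2^{-j(n+p)}$, and $\sum_jf_j=\infty$ on $Z$. Take $F_j=\{f_j\ge2^{-j}\}$.
\end{proof}

\begin{proof}[\textbf{Proof of Corollary~\ref{radial}}]
Let $E$ be given by Theorem~\ref{rates} with $\omega(x)=(1+|x|)^{s-n/p}$, and let $A_j=B_{2^{j+1}}\setminus B_{2^j}$ for $j\ge0$. On $A_j$ we have $\omega^p>2^{-(j+2)(n-sp)}$, and $\pi(x)=x/|x|$ is $2^{1-j}$-Lipschitz there. By Lemma~\ref{dyadic}(b),
\[
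\sum_j\Ca(\pi(E\cap A_j))\le C\sum_j2^{-j(n-sp)}\Ca(E\cap A_j)\le C\int_E\omega^p\,d\Ca<\infty .
\]
Hence $Z=\bigcap_m\bigcup_{j\ge m}\pi(E\cap A_j)$ has capacity zero. If $\xi\notin Z$, then $t\xi\notin E$ for large $t$, which proves the first claim.

For the converse take the sets $F_j$ from Lemma~\ref{closed}. The set $E=\bigcup_j2^j(F_j\cap\Sph)$ is closed, and $\Ca(E)\le C\sum_j2^{-jsp}<\infty$. The continuous function $v$ from Theorem~\ref{main}(ii) is unbounded above on every ray with direction in $Z$. So $\sin v$ is the required function.
\end{proof}

\begin{proof}[\textbf{Proof of Corollary~\ref{vertical}}]
Let $E$ be given by Theorem~\ref{main}(i), and let $\pi$ be the orthogonal projection onto $L$. By Lemma~\ref{dyadic}(b), $Z=\bigcap_{R>0}\pi(E\setminus B_R)$ has capacity zero. If $z\in L\setminus Z$, then $E\cap(z+L^\perp)$ is bounded, which proves the first claim.

For the converse fix a unit vector $e\in L^\perp$ and take the sets $F_j$ from Lemma~\ref{closed}. The set $\bigcup_j((F_j\cap L)+je)$ is closed and has finite capacity. The continuous function $v$ from Theorem~\ref{main}(ii) is unbounded above on every half-line $\{z+te:t>0\}$ with $z\in Z$, and again we take $\sin v$.

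Finally, let $sp\le k$. A bounded subset of $L$ meets at most $C2^{j(n-k)}$ dyadic cubes of edge $2^{-j}$. The sequence $(2^{j(k-sp)/p})_{j\ge0}$ is not in $\ell^{p'}$, since $sp=k$ forces $p>1$. By Lemma~\ref{dyadic}(c) and countable subadditivity, $\Ca(L)=0$.
\end{proof}

\end{document}
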